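\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\H{\mathcal H}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\vfi{\varphi}
\def\rs{r_{\rm spec}}
\def\Ad{{\rm Ad}}
\def\Ind{{\rm Ind}}
\def\Tr{{\rm Tr}}
\def\mf{\mathfrak}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\it #1 step:}}

\begin{document}

\title{Spectral gaps for random walks under amenable unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bekka and Guivarc'h proved that, for an adapted probability measure $\mu$ on a locally compact group $G$, the operator $\pi(\mu)$ has spectral radius less than $1$ whenever $\pi\otimes\overline\pi$ does not almost have invariant vectors. We reach this conclusion under a weaker hypothesis, which can be met even when $G$ is amenable. For a connected Lie group, it suffices that the restriction of $\pi$ to the last term of the derived series does not almost have invariant vectors, provided that $\mu$ has a spectral gap on each compact simple quotient of $G$. This proviso is necessary, and it holds when the images of $\mu$ in these quotients have algebraic entries. On a perfect connected Lie group, such a measure therefore has a spectral gap in exactly those representations which do not almost have invariant vectors. We derive consequences for motion groups, compact semisimple groups and homogeneous spaces.
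\end{abstract}

\section{Introduction}

Throughout, $G$ is a locally compact group and $\mu$ is a regular Borel probability measure on $G$, possibly singular. One calls $\mu$ \emph{adapted} when its support generates a dense subgroup, and \emph{strongly adapted} when $\check\mu*\mu$ is adapted, $\check\mu$ being the image of $\mu$ under inversion. A unitary representation $(\pi,\H)$ of $G$ gives a contraction $\pi(\mu)=\int\pi(g)\,d\mu(g)$. We ask when its spectral radius $\rs(\pi(\mu))$ is less than $1$.

For a compact set $Q\subset G$, put
$$\kappa(\pi,Q)=\inf_{\|\xi\|=1}\ \max_{x\in Q}\|\pi(x)\xi-\xi\|.$$
If this vanishes for all $Q$, then $\pi$ \emph{almost has invariant vectors}, and $\rs(\pi(\mu))=1$. For singular measures there are other obstructions. Bekka and Guivarc'h \cite[Theorem 1]{BG} showed that $\rs(\pi(\mu))<1$ for adapted $\mu$, and $\|\pi(\mu)\|<1$ for strongly adapted $\mu$, under the condition

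\medskip
$(*)$\qquad $\pi\otimes\overline\pi$ does not almost have invariant vectors.
\medskip

\noindent Here $\pi\otimes\overline\pi$ is the action by conjugation on Hilbert--Schmidt operators. Condition $(*)$ says that $\pi$ is not amenable in the sense of \cite{Bekka}. It fails for every representation of an amenable group, and our aim is to weaken it.

We say that $\mu$ \emph{controls} an element $x\in G$ if there is a constant $C$ such that
\begin{equation}\label{control}
\|\pi(x)\xi-\xi\|^2\le C\int_G\|\pi(g)\xi-\xi\|^2\,d\mu(g)
\end{equation}
for \emph{all} unitary representations $\pi$ and all vectors $\xi$. It controls a subgroup if it controls each of its elements. In the next statement, $L$ is a locally compact group mapped injectively and continuously into $G$. Analytic subgroups of Lie groups always carry their Lie group topology.

\begin{theorem}\label{T1}
Let $\mu$ be an adapted probability measure on a locally compact group $G$, and let $L=[L,L]$ be a normal subgroup controlled by $\mu$, for instance $L=\{e\}$. Suppose that $\pi$ satisfies the following two conditions:
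\begin{itemize}
\item[(a)] $\pi$ weakly contains no unitary character of $G$;
\item[(b)] there is no net $(T_i)$ of operators on $\H$ with Hilbert--Schmidt norm $\|T_i\|_2=1$ such that, simultaneously,
\begin{align*}
\|\pi(g)T_i\pi(g)^{-1}-T_i\|_2&\to0 &&\text{uniformly on compact subsets of }G,\\
\|\pi(x)T_i-T_i\|_2&\to0 &&\text{uniformly on compact subsets of }L,\\
\|\pi(f)T_i\|_2&\to0 &&\text{for every }f\in L^1(G).
\end{align*}
\end{itemize}
Then $\rs(\pi(\mu))<1$. If $\mu$ is strongly adapted and $\check\mu*\mu$ controls $L$, then $\|\pi(\mu)\|<1$.
\end{theorem}

The larger $L$ is, the weaker (b) becomes. Most of our work goes into finding the best $L$ for a Lie group $G$, with any number of components. Let $L(G)$ be the last term of the derived series of the identity component $G^0$. Let $M(G)\subset L(G)$ be the normal subgroup of $G^0$ generated by the non-compact simple factors of a Levi subgroup. Both are perfect analytic subgroups, normal in $G$.

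Let $\mf r$ be the radical of the Lie algebra $\mf g$. The compact simple ideals of $\mf g/\mf r$ give surjections $p_i$ from $G^0$ onto compact simple groups $\overline K_i$ with trivial centre. For connected $G$, consider the condition

\medskip
(C)\qquad for each $i$, the value $1$ is not in the spectrum of convolution by $p_i(\mu)$ on $L^2_0(\overline K_i)$,
\medskip

\noindent where $L^2_0$ is the orthogonal complement of the constants. For disconnected $G$, we require (C) of the measure $\mu_0$ obtained by restricting $\sum_{n\ge1}4^{-n}(\mu+\check\mu)^{*n}$ to $G^0$ and normalizing.

\begin{theorem}\label{T2}
Let $\mu$ be an adapted probability measure on a Lie group $G$.
\begin{itemize}
\item[(i)] The measure $\mu$ controls $M(G)$.
\item[(ii)] If $\mu$ satisfies {\rm (C)}, then $\mu$ controls $L(G)$.
\item[(iii)] If $G$ is connected and $\mu$ controls $L(G)$, then $\mu$ satisfies {\rm (C)}.
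\end{itemize}
\end{theorem}

\begin{remark}
(i) Condition $(*)$ implies (a) and (b), so the case $L=\{e\}$ of Theorem~\ref{T1} contains the theorem of \cite{BG}. Already in this case the hypothesis is strictly weaker: (b) holds whenever $\pi(f)=I$ for some $f\in L^1(G)$, for example when $\pi$ is finite dimensional or $G$ is discrete.

(ii) Benoist and de Saxc\'e \cite[Theorem 1.2]{BS}, extending work of Bourgain and Gamburd \cite{BoGa}, proved the following. An adapted measure on a compact connected simple Lie group has a spectral gap on $L^2_0$ if, in some basis, $\Ad(k)$ has algebraic entries for all $k$ in its support. It is conjectured that no algebraicity is needed, in which case (C) would always hold. We do not prove this conjecture. Theorem~\ref{T2} shows that, for connected groups, it is the only obstacle.

(iii) Up to closure, $L=L(G)$ cannot be enlarged. Let $G$ be connected and let $\mu$ be carried by a countable subgroup $\Gamma$. The image of $\Gamma$ in $G/\overline L$ is solvable, so it has F\o lner sets $F$. Test (\ref{control}) on the indicator function of $FB$ in $L^2(G/\overline L)$, where $B$ shrinks to the identity. This shows that every controlled element lies in $\Gamma\overline L$. Hence every connected controlled subgroup lies in $\overline L$.

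(iv) Theorem~\ref{T2}(ii) does not extend to all locally compact groups. Let $F$ be a dense free subgroup of $SO(3)$, generated by two algebraic matrices, and let $\mu$ be uniform on the generators and their inverses. Then $F$ is dense in $G=SO(3)\times\widehat F$, where $\widehat F$ is its profinite completion. Every unitary representation of $F$ is weakly contained in $L^2(\widehat F)$, by \cite{LS}. So $\mathbb C^3\otimes L^2(\widehat F)$ almost has $F$-invariant vectors, and $\mu$ does not control $G^0$, although it has a spectral gap on $SO(3)$.
\end{remark}

Together, the two theorems let us replace $\pi\otimes\overline\pi$ in $(*)$ by a restriction of $\pi$ itself.

\begin{corollary}\label{C1}
Let $G$ be a Lie group and $\mu$ an adapted probability measure satisfying {\rm (C)}. If the restriction of $\pi$ to $L(G)$ does not almost have invariant vectors, then $\rs(\pi(\mu))<1$.

If $\mu$ is strongly adapted and $\check\mu*\mu$ satisfies {\rm (C)}, then for every compact $Q\subset L(G)$ there is $c>0$ such that
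$$\|\pi(\mu)\|\le 1-c\,\kappa(\pi,Q)^2\qquad\text{for all }\pi.$$
\end{corollary}

For connected $G$, the hypothesis on $\pi$ follows from $(*)$, as we check in Section~\ref{S4}. The converse is far from true. The groups of motions and of similarities of $\RR^d$, $d\ge3$, and the extension of the Heisenberg group of $\mathbb C^n$ by $SU(n)$, $n\ge2$, are amenable with non-trivial $L(G)$.

For perfect groups the answer is complete.

\begin{corollary}\label{C2}
Let $G$ be a perfect connected Lie group and $\mu$ an adapted probability measure. The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ satisfies {\rm (C)};
\item[(ii)] $\rs(\pi(\mu))<1$ for every $\pi$ which does not almost have invariant vectors.
\end{itemize}
Both hold if the support of each $p_i(\mu)$ consists of elements whose adjoint matrices, in some basis, have algebraic entries.
\end{corollary}

For semisimple groups with finite centre and no compact factor, (C) is void and (ii) is due to Shalom \cite[Theorem C]{Sh}, who needs less than adaptedness. The last assertion extends the theorem of \cite{BS} from compact simple groups to all perfect connected Lie groups. No arithmetic assumption is made on the radical or on the non-compact factors.

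The closest earlier results for non-compact amenable groups concern $SO(d)\ltimes\RR^d$, $d\geq 3$, and its representations $\pi_r$ on the spheres of radius $r$ in the dual of $\RR^d$. Assuming a spectral gap on $SO(d)$, Conze and Guivarc'h \cite{CG} obtained a gap for each $r>0$. Lindenstrauss and Varj\'u \cite{LV} proved the uniform bound
$$\|\pi_r(\mu)\|\le1-c\min(1,r^2)$$
by the Bourgain--Gamburd method. For $\mu$ as in the second part of Corollary~\ref{C1}, this is the case where $Q$ is the unit ball of $\RR^d$. Their constant is explicit in terms of $\mu$, whereas ours is not.

Next we consider compact groups.

\begin{corollary}\label{C3}
An adapted probability measure on a compact connected semisimple Lie group $K$ has a spectral gap on $L^2_0(K)$ if and only if its image in each simple quotient has one.
\end{corollary}

Golsefidy, Mallahi-Karai and Mohammadi \cite{GMM} proved this for two factors which are not locally isomorphic, with uniform bounds and also for $p$-adic factors. Corollary~\ref{C3} allows any number of factors, isomorphic or not, as in $SU(2)\times SU(2)$.

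The last application extends the result on $G/\Gamma$ in \cite{BG}, where $G$ is semisimple without compact factors.

\begin{corollary}\label{C4}
Let $G$ be a perfect connected Lie group, $H$ a closed subgroup of finite covolume, and $\mu$ an adapted probability measure satisfying {\rm (C)}. Then $\mu$ acts on $L^2_0(G/H)$ with spectral radius less than $1$.
\end{corollary}

We prove Theorem~\ref{T1} in Section~\ref{S2}, Theorem~\ref{T2} in Section~\ref{S3}, and the corollaries in Section~\ref{S4}.

\section{Proof of Theorem~\ref{T1}}\label{S2}

For a vector $\xi$ in a unitary representation $\pi$, write
$$\ell_\xi(g)=\|\pi(g)\xi-\xi\|,\qquad E_\mu(\xi)=\Big(\int\ell_\xi^2\,d\mu\Big)^{1/2}.$$
The function $\ell_\xi$ is symmetric and subadditive. A bounded sequence of vectors $\xi_n$, in representations $\pi_n$, is \emph{null} if $E_\mu(\xi_n)\to0$. We then write $\ell_n$ for $\ell_{\xi_n}$.

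\begin{lemma}\label{L1}
Let $\mu$ be adapted.
\begin{itemize}
\item[(i)] Every null sequence has a subsequence for which $D=\{g:\ell_n(g)\to0\}$ is a dense subgroup of $G$.
\item[(ii)] An element $x$ is controlled if and only if $\ell_n(x)\to0$ for every null sequence.
\item[(iii)] The controlled elements form a subgroup. If $\mu$ controls $L$, the constant in {\rm (\ref{control})} can be chosen uniformly on compact subsets of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a subsequence, $\ell_n\to0$ almost everywhere. So $D$ is a subgroup of full measure.

(ii) Only sufficiency needs proof. We use Schoenberg's theorem, as in the Delorme--Guichardet theorem \cite[Chapter 2]{BHV}. By hypothesis, there is $\delta>0$ such that $\ell_\eta(x)\le1$ for every unit vector $\eta$ with $E_\mu(\eta)^2\le\delta$. Given $\xi$ and $t>0$, the function $e^{-t\ell_\xi^2}$ is of positive type. So there is a unit vector $\eta$, in some representation, with
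$$\ell_\eta^2=2(1-e^{-t\ell_\xi^2})\le2t\ell_\xi^2.$$
Whenever $2tE_\mu(\xi)^2\le\delta$, we get $t\ell_\xi(x)^2\le\log2$. This gives (\ref{control}) with $C=2/\delta$.

(iii) The function $x\mapsto\sup\{\ell_\xi(x):E_\mu(\xi)\le1\}$ is symmetric, subadditive and lower semicontinuous. If it is finite on $L$, then by Baire's theorem it is bounded on an open subset of $L$, hence on compact subsets.
\end{proof}

The argument below refines those of \cite{DG}, \cite{Bekka} and \cite{BG}, by keeping track of the vectors from which an invariant state is built. Assume that (a) holds and that $\rs(\pi(\mu))=1$. We construct a net as in (b).

A spectral value $c$ of modulus $1$ lies in the boundary of the spectrum. So there are unit vectors $\xi_n$ with $\pi(\mu)\xi_n-c\xi_n\to0$. Put $\vfi_n(g)=\langle\pi(g)\xi_n,\xi_n\rangle$.

\step{First} we may assume that $\vfi_n\to1$ on $L$ and that, for all $g$ in a dense subgroup $D$,
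\begin{equation}\label{eigen}
|\vfi_n(g)|\to1,\qquad \pi(g)\xi_n-\vfi_n(g)\xi_n\to0.
\end{equation}
Indeed, $\int|\vfi_n|^2d\mu\to1$, so $(\xi_n\otimes\overline{\xi_n})$ is null. Lemma~\ref{L1} gives (\ref{eigen}) along a subsequence, with $D\supset L$. By (\ref{eigen}), $\vfi_n\to1$ on $[D,D]$, which contains $L$.

\step{Second} $\pi(f)\xi_n\to0$ for all $f\in L^1(G)$. Otherwise, along some free ultrafilter, $(\vfi_n)$ has a non-zero weak$^*$ limit in $L^\infty(G)$. This limit is a continuous function $\vfi$ of positive type. By (\ref{eigen}), right translation by an element of $D$ multiplies $\vfi$ by a scalar of modulus $1$. Hence $|\vfi|=\vfi(e)$ on $D$, and so on $G$. Thus $\vfi/\vfi(e)$ is a unitary character. It vanishes on the kernel of $\pi$ in $C^*(G)$, contrary to (a).

\step{Third} construction of the net. Fix a probability density $h\in C_c(G)$. Let $P_n$ be the projection onto $\mathbb C\xi_n$, and set
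$$R_n=\int h(y)\,\pi(y)P_n\pi(y)^{-1}dy.$$
This is a positive operator of trace $1$.

For a bounded operator $S$, consider the functions $y\mapsto\langle S\pi(y)\xi_n,\pi(y)\xi_n\rangle$. By (\ref{eigen}), each of their weak$^*$ cluster points is right invariant under $D$, hence constant. Integrating against the difference of two left translates of $h$, we find that, for all $g\in G$,
$$\pi(g)R_n\pi(g)^{-1}-R_n\to0\quad\text{weakly in the trace class.}$$
The first two steps, the normality of $L$ and dominated convergence give
\begin{equation}\label{traces}
\Tr(\pi(x)R_n)\to1\quad(x\in L),\qquad \Tr(\pi(f)^*\pi(f)R_n)\to0\quad(f\in L^1(G)).
\end{equation}
By Raikov's theorem \cite[Appendix C]{BHV}, the first convergence is uniform on compact subsets of $L$.

Let $Q\subset G$ be compact and $\eps>0$. Choose $g_1,\dots,g_m\in Q$ such that the translates of $h$ by the $g_j$ are $\eps$-dense, for the $L^1$-norm, among its translates by $Q$. By Mazur's theorem, every tail of $(R_n)$ has a convex combination $R$ with $\|\pi(g_j)R\pi(g_j)^{-1}-R\|_1<\eps$ for all $j$. The same bound then holds on $Q$, with $2\eps$. Put $T=R^{1/2}$. The Powers--St\o rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for positive operators \cite{PS} gives
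$$\|\pi(g)T\pi(g)^{-1}-T\|_2^2<2\eps\qquad(g\in Q).$$
Moreover,
$$\|\pi(x)T-T\|_2^2=2-2\,{\rm Re}\,\Tr(\pi(x)R),\qquad\|\pi(f)T\|_2^2=\Tr(\pi(f)^*\pi(f)R).$$
As $Q$, $\eps$ and the tail vary, (\ref{traces}) shows that these operators $T$ form the required net.

This proves the first assertion. The second follows because $\|\pi(\mu)\|^2=\rs(\pi(\check\mu*\mu))$. \hfill$\square$

\section{Proof of Theorem~\ref{T2}}\label{S3}

We need two lemmas on amenable quotients. In both, $G$ is second countable, $\mu$ is adapted, and $A$ is a closed normal subgroup with $G/A$ amenable. The image of $\mu$ in a quotient group is denoted by $\overline\mu$.

\begin{lemma}\label{L2}
In Lemma~\ref{L1}(ii), it suffices to consider unit vectors in representations $\Ind_A^G\sigma$ with $\sigma$ irreducible.
\end{lemma}

\begin{proof}
If the criterion holds for these vectors, then for each $\eps>0$ there is $C_\eps$ such that
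$$\ell_\xi(x)^2\le\eps\|\xi\|^2+C_\eps E_\mu(\xi)^2$$
in all these representations. The inequality passes to direct integrals. So it holds in $\Ind_A^G(\pi|_A)\simeq\pi\otimes\lambda_{G/A}$ for every separable $\pi$. Applying it to $\xi\otimes f$, with $f\in L^2(G/A)$ almost invariant, we obtain it for $\pi$.
\end{proof}

\begin{lemma}\label{L3}
If $\mu$ controls $A$ and $\overline\mu$ controls the image $\overline x$ of $x$ in $G/A$, then $\mu$ controls $x$.
\end{lemma}

\begin{proof}
Let $(\xi_n)$ be a null sequence of unit vectors, $s:G/A\to G$ a Borel section, and $f\in L^2(G/A)$ a unit vector. Put
$$F_n(y)=f(y)\,\pi_n(s(y))^{-1}\xi_n.$$
We regard $F_n$ as a vector in a multiple of the regular representation of $G/A$. With $a(g,y)=g^{-1}s(y)s(g^{-1}y)^{-1}\in A$, we have
$$\|F_n(g^{-1}y)-F_n(y)\|=\|f(g^{-1}y)\pi_n(g)\pi_n(a(g,y))\xi_n-f(y)\xi_n\|.$$
Therefore
$$|\ell_{F_n}(\overline g)-\ell_n(g)|\le\ell_f(\overline g)+\Big(\int|f(y)|^2\ell_n(a(g,y))^2dy\Big)^{1/2}.$$
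Since $A$ is controlled, the last term tends to $0$, both for each $g$ and in $L^2(\mu)$. From $\ell_{F_n}(\overline x)\le CE_{\overline\mu}(F_n)$ we deduce
$$\limsup_n\ell_n(x)\le\ell_f(\overline x)+CE_{\overline\mu}(f).$$
By amenability, the right side can be made arbitrarily small.
\end{proof}

Assertion (iii) of the theorem is immediate. A compact subset of $L(G)$ maps onto $\overline K_i$. So, by Lemma~\ref{L1}(iii), $E_\mu$ is bounded below on the unit vectors of $L^2_0(\overline K_i)$. Since $E_\mu(\xi)^2=2\,{\rm Re}\langle\xi-\pi(\mu)\xi,\xi\rangle$, such a lower bound is equivalent to (C).

We turn to (i) and (ii). When testing the criterion of Lemma~\ref{L1}(ii) we may pass to subsequences, so we always assume that the subgroup $D$ of Lemma~\ref{L1}(i) is dense.

\step{First} we may assume that $G$ is connected and simply connected. For $\nu=(\mu+\check\mu)/2$, subadditivity gives $E_{\nu^{*n}}\le nE_\mu$. Hence $E_{\mu_0}\le CE_\mu$. The support of $\mu_0$ contains the intersection of $G^0$ with the group generated by the support of $\mu$, so $\mu_0$ is adapted on $G^0$. Thus we may assume that $G$ is connected.

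Let $s$ be a Borel section of the universal covering $\widetilde G\to G$, and let $\beta$ be a probability measure with full support on its countable kernel. Then $\beta*s(\mu)$ projects to $\mu$. It is adapted, because its support is invariant under the kernel. The groups $L(\widetilde G)$ and $M(\widetilde G)$ map onto $L(G)$ and $M(G)$, and (C) is unchanged. So we may replace $G$ by $\widetilde G$.

Normal analytic subgroups are now closed and simply connected, and so are the corresponding quotients. Put $L=L(G)$ and $M=M(G)$. Each derived subgroup of $D$ is dense in the corresponding derived subgroup of $G$. In particular,
\begin{equation}\label{dense}
D\cap L\ \text{ is dense in }L.
\end{equation}

\step{Second} $\mu$ controls $M$. The argument is an operator version of Furstenberg's observation that a probability measure on projective space which is invariant under a unipotent flow is carried by its fixed points.

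Choose a Euclidean norm on the Lie algebra $\mf m$ of $M$, with orthonormal basis $X_1,\dots,X_m$. Elements of $\mf m$ act by skew-symmetric operators on the $M$-smooth vectors of a unitary representation. Put $\Delta=-\sum X_i^2$. We use two classical facts \cite{NS}, \cite[Lemma 6.1]{Ne}. The image of the smooth vectors under $1+\Delta$ is dense, and
\begin{equation}\label{nelson}
\|X_i\eta\|+\|X_jX_i\eta\|\le C\|(1+\Delta)\eta\|
\end{equation}
for smooth $\eta$, with $C$ independent of the representation.

For $g\in G$ and smooth $\zeta$, set
$$\|\zeta\|_g^2=\|\zeta\|^2+\sum_i\|(\Ad(g)X_i)\zeta\|^2.$$
Then $\|\pi(g)\zeta\|_g=\|\zeta\|_e$, and $\|(\Ad(g)Y)\zeta\|\le|Y|\,\|\zeta\|_g$ for $Y\in\mf m$. Given a null sequence of unit vectors $\xi_n$, define
$$N_n(Y,g)=\sup_{\|\zeta\|_g\le1}|\langle\xi_n,(\Ad(g)Y)\zeta\rangle|=\sup_{\|\zeta\|_e\le1}|\langle\pi_n(g)^{-1}\xi_n,Y\zeta\rangle|.$$
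This is a seminorm in $Y$, bounded by $|Y|$. The first expression shows that the functions $N_n(Y,\cdot)$ are equicontinuous: for $g'$ near $g$, the ratio of $\|\cdot\|_{g'}$ to $\|\cdot\|_g$ is near $1$, uniformly in the representation. The second gives $|N_n(Y,g)-N_n(Y,e)|\le|Y|\ell_n(g)$. Since $D$ is dense,
\begin{equation}\label{inv}
N_n(Y,g)-N_n(Y,e)\to0\qquad\text{for all }g\in G.
\end{equation}

Let $X,H\in\mf m$ satisfy $[H,X]=2X$, and put $g_j=\exp(jX)$. Then $\Ad(g_j)$ fixes $X$ and sends $H$ to $H_j=H-2jX$. Take smooth vectors $\zeta_1,\dots,\zeta_J$, $J\ge2$, with $\|\zeta_j\|_{g_j}\le1$. They satisfy $\|\zeta_j\|\le1$, $\|X\zeta_j\|\le|X|$ and $\|H_j\zeta_j\|\le|H|$. From $H_kX-XH_j=2X+2(j-k)X^2$ we get
$$\langle H_j\zeta_j,X\zeta_k\rangle-\langle X\zeta_j,H_k\zeta_k\rangle=2\langle X\zeta_j,\zeta_k\rangle-2(j-k)\langle X\zeta_j,X\zeta_k\rangle.$$
Hence, for $j\ne k$,
$$|\langle X\zeta_j,X\zeta_k\rangle|\le\frac{(|H|+1)|X|}{|j-k|}.$$
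The Gram matrix of the vectors $X\zeta_j$ therefore has norm at most $C\log J$. It follows that
$$\sum_{j=1}^JN_n(X,g_j)^2\le C\log J.$$
By (\ref{inv}), $\limsup_nN_n(X,e)^2\le C(\log J)/J$. As $J$ is arbitrary, $N_n(X,e)\to0$.

The span of all such elements $X$ is an ideal of $\mf g$ which meets every non-compact simple Levi factor non-trivially. So it equals $\mf m$, and $N_n(X_i,e)\to0$ for all $i$.

After a perturbation tending to $0$, we may write $\xi_n=(1+\Delta)\eta_n$ with $\eta_n$ smooth. By (\ref{nelson}),
$$\sum_i\|X_i\eta_n\|^2+\|\Delta\eta_n\|^2=\langle\xi_n,\Delta\eta_n\rangle\le\sum_iN_n(X_i,e)\|X_i\eta_n\|_e\to0.$$
Thus $\ell_n(\exp Y)\le\|Y\eta_n\|+2\|\Delta\eta_n\|\to0$ for $Y\in\mf m$. This proves (i).

\step{Third} the induction. We prove (ii) by induction on $\dim G$, assuming $L\ne\{e\}$. Condition (C) passes to quotients. By Lemma~\ref{L3}, it suffices to find a non-trivial closed connected normal subgroup $A$, controlled by $\mu$, with $G/A$ amenable.

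If $M\ne\{e\}$, we take $A=M$. So assume that $M=\{e\}$. Then $G=K\ltimes R$, where $K$ is compact semisimple and $R$ is the radical. In particular, $G$ is amenable. We have $L=K\ltimes N$, where $N=L\cap R$ is normal in $G$. It is nilpotent, since its Lie algebra lies in $[\mf g,\mf g]\cap\mf r$. The remaining steps find $A$ when $N$ is trivial, abelian, and non-abelian.

\step{Fourth} the case $N=\{e\}$. Here $G=K\times R$. Write $K=K_1\times K'$ with $K_1$ simple, and put $G'=K'\times R$. By induction, the image of $\mu$ in $G'$ controls $K'$. We show that $\mu$ controls $K_1$.

Decomposing into $K_1$-isotypic components, we see that it suffices to rule out a null sequence of unit vectors in representations $\overline{\sigma_n}\otimes\tau_n$. Here $(\sigma_n,V_n)$ is a non-trivial irreducible representation of $K_1$, of dimension $d_n$, and $(\tau_n,W_n)$ is a representation of $G'$. We may assume that $\dim W_n\ge d_n$. View the vectors as Hilbert--Schmidt operators $T_n:V_n\to W_n$, with action
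$$T\mapsto\tau_n(h)T\sigma_n(k)^{-1}\qquad(k\in K_1,\ h\in G').$$

Write $T_n=U_n|T_n|$ with $U_n$ an isometry. We use the inequality
\begin{equation}\label{AY}
\big\|\,|S|-|T|\,\big\|_2\le\sqrt2\,\|S-T\|_2
\end{equation}
of Araki and Yamagami \cite{AY}; absolute values are used in the same way in \cite{BG}. It shows that $(|T_n|)$ is null in $\sigma_n\otimes\overline{\sigma_n}$. This representation factors through the adjoint group of $K_1$, and its invariant vectors are the scalars. By (C), $\|\,|T_n|-d_n^{-1/2}I\|_2\to0$. So we may assume that $T_n=d_n^{-1/2}U_n$.

Fix an invariant inner product on the Lie algebra $\mf k_1$, and put $m=\dim\mf k_1$. Let $B_n$ be a real multiple of $i\,d\sigma_n$, normalized so that
$$d_n^{-1}\Tr(B_n(X)B_n(X'))=\langle X,X'\rangle.$$
For an orthonormal basis $(X_j)$, the Casimir operator $\sum B_n(X_j)^2$ is scalar, hence equal to $mI$. Therefore $\|B_n(X)\|\le\sqrt m\,|X|$. Define
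$$Y_nX=d_n^{-1/2}U_nB_n(X)U_n^*.$$
Then $Y_n$ extends to an isometry from $\mf k_1\otimes\mathbb C$ into the space of $\rho_n=\tau_n\otimes\overline{\tau_n}$. With $U'=\tau_n(h)U_n\sigma_n(k)^{-1}$, we have $\rho_n(h)Y_nX=d_n^{-1/2}U'B_n(\Ad(k)X)U'^*$. Hence
\begin{equation}\label{inter}
\|\rho_n(h)Y_nX-Y_n\Ad(k)X\|_2\le2\sqrt m\,|X|\,\ell_n(k,h).
\end{equation}

It follows that the projections $P_n=Y_nY_n^*$, of rank $m$, form a null sequence in the representations $\rho_n\otimes\overline{\rho_n}$ of $G'$. Since $K'$ is controlled in $G'$, the distance from $P_n$ to its average over $K'$ tends to $0$. Let $P_n'$ be the spectral projection of this average for $[1/2,1]$. It is $K'$-invariant and $\|P_n'-P_n\|\to0$, so it has rank $m$ for large $n$.

The group $K'$ has only finitely many classes of unitary representations of dimension $m$. So there is a continuous function $\omega$ on $K'$, with $\omega(e)=0$, such that $\|(\rho_n(k')-I)P_n'\|\le\omega(k')$ for large $n$. Together with (\ref{inter}), this gives
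$$|\Ad(k)X-X|\le\omega(k')\,|X|\qquad\text{for all }(k,k')\in D\cap K.$$
By (\ref{dense}), this holds on all of $K_1\times K'$. Taking $k'=e$, we find that $\Ad$ is trivial on $K_1$, which is absurd.

\step{Fifth} the case where $N=V$ is a non-zero vector group. We show that $\mu$ controls $V$. As in \cite[Section 3]{LV}, we multiply almost invariant functions of constant modulus in order to subtract their frequencies. Here the second factor is a right translate of the first, which lets us bring an arbitrarily high frequency into a fixed range.

Since $L$ is perfect, $K$ fixes no non-zero vector of $V$. Let $Z$ be the identity component of the centralizer of $K$ in $R$. The decomposition $\mf r=\mf z\oplus[\mf k,\mf r]$ gives $G=P\ltimes V$ with $P=K\times Z$. By induction, $\overline\mu$ controls $K$ in $P$. So, for any vector $\eta$ in a representation of $P$, its average $\eta'$ over $K$ satisfies
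\begin{equation}\label{avg}
\|\eta-\eta'\|\le CE_{\overline\mu}(\eta).
\end{equation}

Give $V$ and $V^*$ dual $K$-invariant Euclidean norms. By Lemma~\ref{L2}, it suffices to consider the representations $\pi_\chi$, $\chi\in V^*$, on $L^2(P)$:
$$(\pi_\chi(vp)\xi)(q)=e^{i\langle q\chi,v\rangle}\xi(p^{-1}q)\qquad(v\in V,\ p,q\in P).$$
Let $(\xi_n)$ be a null sequence of unit vectors in $\pi_{\chi_n}$. Then $(|\xi_n|)$ is null in the regular representation of $P$. By (\ref{avg}), we may therefore assume that
$$\xi_n(k,z)=f_n(z)u_n(k,z),\qquad f_n\ge0,\quad\|f_n\|=1,\quad|u_n|=1.$$

If $\int_{|z\chi_n|\ge a}f_n^2\,dz\to0$ for every $a>0$, then $\ell_n\to0$ on $V$, and we are done. Suppose that this fails. The elements of a basis of $\mf k$ have no common kernel in $V^*$. So, along a subsequence, there are $a,b>0$ and $X\in\mf k$, of operator norm at most $1$ on $V^*$, such that
$$\int_{|Xz\chi_n|\ge a}f_n(z)^2\,dz\ge b.$$
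We drop the index $n$ for the moment.

Put $k_j=\exp(2^{-j}X)$ for $j\ge0$. As $X$ is skew-symmetric,
\begin{equation}\label{rot}
2^{-j-1}|X\psi|\le|\psi-k_j\psi|\le2^{-j}|X\psi|\qquad(\psi\in V^*).
\end{equation}
Let $J$ be a positive integer with $2^{-J}\le a$. Define
$$\beta(t)=\max(0,1-|t+2J|/J),\qquad w_j(z)=\beta(\log_2|Xz\chi|-j),$$
where $\beta(-\infty)=0$. Then $\sum_jw_j(z)^2\le2J$ for all $z$, and $\sum_jw_j(z)^2\ge J/4$ when $|Xz\chi|\ge a$. For $y\in Z$, let $t(y)=\log_2\max(\|y\|,\|y^{-1}\|)$, the norms being taken on $V^*$. Since $y$ commutes with $X$,
\begin{equation}\label{lip}
\sum_j|w_j(y^{-1}z)-w_j(z)|^2\le4J\min(1,t(y)/J)^2.
\end{equation}

In the representation $\rho=\bigoplus_{j\ge0}\pi_{\chi-k_j\chi}$, consider the vector $\eta=(\eta_j)$ given by
$$\eta_j(k,z)=J^{-1/2}w_j(z)f(z)\,u(k,z)\,\overline{u(kk_j,z)}.$$
We have $b/4\le\|\eta\|^2\le2$. By (\ref{rot}), the spectral measure of $\eta$ with respect to $V$ is carried by the shell
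$$\Omega=\{\psi\in V^*:2^{-3J-1}\le|\psi|\le2^{-J}\}.$$

We claim that, for $g=vp$ with $p=(k_*,y)\in K\times Z$,
\begin{equation}\label{key}
\ell_\eta(g)\le8\ell_\xi(g)+2\min(1,t(y)/J).
\end{equation}
Put $U(q)=e^{i\langle q\chi,v\rangle}u(p^{-1}q)$ and $f^y(z)=f(y^{-1}z)$, so that $\pi_\chi(g)\xi=f^yU$. Taking moduli gives $\|f^y-f\|\le\ell_\xi(g)$, and hence $\|f(U-u)\|\le2\ell_\xi(g)$. Left and right translations commute, so
$$(\rho(g)\eta)_j(k,z)=J^{-1/2}w_j(y^{-1}z)f^y(z)\,U(k,z)\,\overline{U(kk_j,z)}.$$
To compare this with $\eta_j$, change the four factors one at a time, from left to right. By (\ref{lip}), the first change has norm at most $2\min(1,t(y)/J)$. The second has norm at most $\sqrt2\,\ell_\xi(g)$. Each of the last two has norm at most $2\sqrt2\,\ell_\xi(g)$; for the fourth, use that $w_j$ and $f$ do not depend on $k$ and that Haar measure on $K$ is right invariant. As $5\sqrt2<8$, this proves (\ref{key}).

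Now restore the index $n$, writing $\eta^{(n)}$ for $\eta$ and $\theta_n$ for its average over $K$. For $g=vp$, we have
$$\ell_{\eta^{(n)}}(p)\le\ell_{\eta^{(n)}}(g)+\sqrt2\min(2,2^{-J}|v|).$$
By (\ref{avg}), (\ref{key}) and dominated convergence, $\limsup_n\|\eta^{(n)}-\theta_n\|$ tends to $0$ as $J\to\infty$. Fix $J$ so large that $\|\theta_n\|\ge\sqrt b/4$ for large $n$.

Consider the functions $\Phi_n(x)=\langle\rho_n(x)\eta^{(n)},\theta_n\rangle$ on $L$. They satisfy $\Phi_n(kv)=\Phi_n(v)$, and they are uniformly Lipschitz on $V$ because $\Omega$ is bounded. For $x\in D\cap L$, the last term of (\ref{key}) vanishes, so $\Phi_n(x)-\Phi_n(e)\to0$. By (\ref{dense}) and equicontinuity, this holds for all $x\in L$.

Choose $h\in L^1(V)$ with integral $1$ and with Fourier transform vanishing on $\Omega$. Then $\int_Vh\Phi_n=0$. By dominated convergence, $\|\theta_n\|^2=\Phi_n(e)\to0$. This is a contradiction.

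\step{Sixth} the case where $N$ is not abelian. We adapt Serre's argument for central extensions of Kazhdan groups \cite[Section 1.7]{BHV}. Let $A$ be the last non-trivial term of the lower central series of $N$. It is normal in $G$, central in $N$, and contained in $[N,N]$. By induction, $\overline\mu$ controls $N/A$ in $G/A$. It suffices to show that $\mu$ controls every commutator $[x,x']$ with $x,x'\in N$.

By Lemma~\ref{L2}, we need only consider $\pi=\Ind_N^G\sigma$ with $(\sigma,W)$ irreducible. Then $\sigma(A)$ consists of scalars. A vector of $\pi$ is a map $\xi:G\to W$ with $\xi(yx)=\sigma(x)^{-1}\xi(y)$ for $x\in N$, square integrable over $G/N$. The group $G$ acts by left translations.

For $w,w'\in W$, put
$$\Theta(w)=\frac{w\otimes\overline w}{\|w\|},\qquad\delta(w,w')=\min_{|c|=1}\|w-cw'\|,$$
with $\Theta(0)=0$. Expanding the squares gives
\begin{equation}\label{theta}
\delta(w,w')\le\|\Theta(w)-\Theta(w')\|\le\sqrt2\,\delta(w,w').
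\end{equation}
The vector $\eta=\Theta\circ\xi$ belongs to $\Ind_N^G(\sigma\otimes\overline\sigma)$, which is trivial on $A$. By (\ref{theta}), $E_\mu(\eta)\le\sqrt2E_\mu(\xi)$. Hence $\ell_\eta(x)\le C_xE_\mu(\xi)$ for $x\in N$, with $C_x$ independent of $\sigma$.

The commutator of two unitary operators $S,S'$ is unchanged when they are multiplied by scalars. Therefore
$$\|[S,S']w-w\|\le2\delta(Sw,w)+2\delta(S'w,w).$$
An element $x\in N$ acts by $(\pi(x)\xi)(y)=\sigma(y^{-1}xy)\xi(y)$. Apply the last inequality with $w=\xi(y)$, $S=\sigma(y^{-1}xy)$ and $S'=\sigma(y^{-1}x'y)$, and take norms in $L^2(G/N)$. Using (\ref{theta}), we obtain
$$\ell_\xi([x,x'])\le2\ell_\eta(x)+2\ell_\eta(x')\le2(C_x+C_{x'})E_\mu(\xi).$$
So $\mu$ controls $A$. The induction is complete. \hfill$\square$

\section{Proof of the corollaries}\label{S4}

We begin with Corollary~\ref{C1}. By Theorem~\ref{T2}, we may take $L=L(G)$ in Theorem~\ref{T1}. Characters of $G$ are trivial on $L$, so (a) holds. Left multiplication on Hilbert--Schmidt operators is a multiple of $\pi$, so (b) holds. This proves the first assertion. For the second, let $\xi$ be a unit vector. Then
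$$\|\pi(\mu)\xi\|^2=1-\tfrac12E_{\check\mu*\mu}(\xi)^2.$$
By Theorem~\ref{T2} and Lemma~\ref{L1}(iii), $E_{\check\mu*\mu}(\xi)\ge c'\kappa(\pi,Q)$ with $c'>0$ independent of $\pi$. The bound follows.

We also claimed that, for connected $G$, Condition $(*)$ implies the hypothesis of Corollary~\ref{C1} on $\pi$. We may pass to the universal cover, where $L$ is closed and $G/L$ is solvable. Suppose that $\pi|_L$ almost has invariant vectors. Then $\pi\otimes\lambda_{G/L}\simeq\Ind_L^G(\pi|_L)$ weakly contains $\lambda_{G/L}$, and hence the trivial representation. View its almost invariant vectors as Hilbert--Schmidt operators and take absolute values. By (\ref{AY}), $\pi\otimes\overline\pi$ almost has invariant vectors, so $(*)$ fails.

In Corollary~\ref{C2} we have $L(G)=G$, so (i) implies (ii) by Corollary~\ref{C1}. Conversely, (ii) applied to the representations $L^2_0(\overline K_i)$ gives (i). The last assertion follows from the theorem of Benoist and de Saxc\'e recalled in the Introduction.

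Corollary~\ref{C3} is the case $\pi=L^2_0(K)$ of Corollary~\ref{C2}. Finally, Bekka and Cornulier \cite{BC} proved that $L^2_0(G/H)$ does not almost have invariant vectors when $H$ is a closed subgroup of finite covolume in a Lie group $G$. So Corollary~\ref{C4} also follows from Corollary~\ref{C2}. \hfill$\square$

\end{document}
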